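\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\OO}{\mathcal O}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\sd}{\mathsf d}
\newcommand{\ds}{\,\mathrm{ds}}
\newcommand{\HS}{\mathrm{HS}}

\begin{document}
\title[State spaces for Dirichlet boundary noise]{State spaces for parabolic equations with Dirichlet white noise boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all weights $w$ for which the Dirichlet semigroup of a second order elliptic operator is strongly continuous on $L^p(w)$. The result covers bounded inner uniform domains and measurable coefficients. For every such weight the semigroup is analytic and, if $p>1$, has a bounded $H^\infty$-calculus. For the Laplacian on a bounded Lipschitz domain we determine the exact range of power weights, and we characterize the boundary noises which admit a weighted $L^p$ state space. White noise admits none in dimension $d\ge3$. Nevertheless, in every dimension we construct a Hilbert space of functions in which it generates a Markov process with continuous trajectories.
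\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the problem
\begin{equation}\label{eq}
\frac{\partial X}{\partial t}=\mathcal AX\ \text{ in }\OO,\qquad
X=\frac{\partial W}{\partial t}\ \text{ on }\partial\OO,\qquad X(0)=X_0,
\end{equation}
where $\mathcal A$ is an elliptic operator in a domain $\OO\subset\R^d$ and $W$ is a Wiener process on the boundary. Da Prato and Zabczyk \cite{DZ} observed that the solution is not square integrable. It is smooth inside $\OO$ and blows up like a power of $\rho(x)=\operatorname{dist}(x,\partial\OO)$, see \cite{AB,BGPR}. To treat it as a function-valued Markov process, one needs a space which tolerates this blow-up and on which the Dirichlet semigroup $S$ is strongly continuous. On the half-line such a space was used in \cite{FG}, on the basis of Krylov's estimates \cite{Kr}. Other approaches to the regularity of \eqref{eq} can be found in \cite{Hu,MRT}.

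The work closest to ours is that of Goldys and Peszat \cite{GP}. On $C^{1,\alpha}$-domains, and under Gaussian bounds with boundary decay, they prove strong continuity and a gradient estimate in $L^p$ with the weight
\[
w_{\theta,\delta}=\min\{\rho^\theta,(1+|x|^2)^{-\delta}\},\qquad 0\le\theta<2p-1,\quad\delta\ge0.
\]
They deduce the existence of Markov solutions. For space-time white noise their result is limited to $d\le2$.

For the Laplacian more is known about the semigroup. Lindemulder and Veraar \cite{LV} obtained a bounded $H^\infty$-calculus for power weights on the half-space and on bounded $C^2$-domains. They asked for a description of all weights with this property on the half-space. Lindemulder, Lorist, Roodenburg and Veraar \cite{LLRV} treated bounded $C^{1,\lambda}$-domains, including $C^1$-domains when $p-1<\theta<2p-1$, and asked whether this last case extends to Lipschitz domains. Recent results in weighted Sobolev spaces on the half-space are in \cite{Ro}. Seo \cite{Seo} gives sufficient conditions for weighted solvability in domains which satisfy Hardy's inequality.

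We replace the sufficient conditions of \cite{GP} by necessary and sufficient ones, in much rougher domains. This answers the question of \cite{LV}, and that of \cite{LLRV} for the base space $L^p$. We then show that the restriction $d\le2$ cannot be removed by any choice of weight, and we remove it by a different choice of state space.

\section{Formulation of the problem}

Let $\OO\ne\R^d$ be a domain. Let $\sd(x,y)$ be the infimum of the lengths of paths in $\OO$ from $x$ to $y$, and let $B(x,r)$ be the balls of this metric. We consider
\[
\mathcal Au=\operatorname{div}(a\nabla u)+b\cdot\nabla u
\]
with real, bounded, measurable coefficients, $a$ being symmetric and uniformly elliptic. We write $A$ for the Dirichlet realization of $\mathcal A$ in $L^2=L^2(\OO)$, $S$ for its semigroup and $G(t,x,y)$ for the kernel. The constants $C,c>0$ may change from line to line, and $\Sigma_\psi=\{z\neq0:|\arg z|<\psi\}$.

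We fix $R\in\{1,\infty\}$. If $R=\infty$ we take $b=0$.

\begin{assumption}\label{A}
There is a continuous function $h>0$ on $\OO$ with the following properties. Put $\mathrm d\mu=h^2\dd x$, $V(x,r)=\mu(B(x,r))$ and
\[
\Gamma_c(t,x,y)=\frac{h(x)h(y)}{V(x,\sqrt t)}\,\e^{-c\,\sd(x,y)^2/t}.
\]
Then $V(x,2r)\le CV(x,r)<\infty$ for $r<R$, and
\[
c\,\Gamma_C(t,x,y)\le G(t,x,y)\le C\,\Gamma_c(t,x,y),\qquad 0<t<R^2 .
\]
\end{assumption}

\begin{remark}\label{cases}
The assumption is known to hold in the following cases.
\begin{enumerate}
\item $\OO$ is a bounded inner uniform domain, $R=1$, and $h$ is the principal Dirichlet eigenfunction \cite[Sections 6, 7]{LS}. This includes Lipschitz domains and the von Koch snowflake.
\item $\OO$ is an unbounded inner uniform domain, $R=\infty$, and $h$ is a positive solution of $\mathcal Ah=0$ vanishing on the boundary \cite{GS}. For the Laplacian on $\{x_1>0\}$ we have $h=x_1$.
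\item $\OO$ is a $C^{1,\alpha}$-domain with the connected line condition, $a$ is Dini continuous, $R=1$ and $h=\min\{\rho,1\}$ \cite{CKP}.
\end{enumerate}
Case (3) is the class of examples in \cite{GP}, except that drifts given by measures are also allowed there. Only upper bounds on $G$ are assumed in \cite{GP}. We use the lower bound as well.
\end{remark}

A weight is a measurable function $w\colon\OO\to(0,\infty)$, and $L^p(w)=L^p(\OO,w\dd x)$. For $1\le p<\infty$ put
\[
U_w(B)=\|hw^{1/p}\|_{L^p(B)},\qquad U^*_w(B)=\|hw^{-1/p}\|_{L^{p'}(B)}.
\]
We call $w$ \emph{admissible} for $p$ if
\begin{equation}\label{adm}
[w]:=\sup_{x\in\OO,\ r<R}\frac{U_w(B(x,r))\,U_w^*(B(x,r))}{V(x,r)}<\infty .
\end{equation}
This is Muckenhoupt's $A_p(\mu)$ condition for $wh^{p-2}$, on balls of radius less than $R$.

\begin{theorem}\label{T1}
Under Assumption \ref{A}, let $1\le p<\infty$ and let $w$ be a weight. The following are equivalent.
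\begin{enumerate}
\item[(a)] $w$ is admissible.
\item[(b)] $S$ extends to a $C_0$-semigroup on $L^p(w)$, bounded if $R=\infty$.
\item[(c)] $S$ extends to an analytic $C_0$-semigroup of angle $\pi/2$ on $L^p(w)$, bounded in each smaller sector if $R=\infty$.
\end{enumerate}
For $p>1$ they are also equivalent to:
\begin{enumerate}
\item[(d)] For each $\psi\in(0,\pi/2)$ there is $\omega\ge0$, with $\omega=0$ if $R=\infty$, such that
\[
\|\varphi(\omega-A)f\|_{L^p(w)}\le C\|\varphi\|_\infty\|f\|_{L^p(w)},\qquad\varphi\in H^\infty(\Sigma_\psi),\ f\in L^2\cap L^p(w).
\]
\end{enumerate}
\end{theorem}

\emph{In the remaining results of this section, and in Sections \ref{S4}--\ref{S7}, $\OO$ is a bounded Lipschitz domain, $d\ge2$, $\mathcal A=\Delta$ and $R=1$.} The metric $\sd$ is then equivalent to the Euclidean one. We therefore use Euclidean balls with centres in $\overline\OO$, intersected with $\OO$. We write $L^p_\theta=L^p(\rho^\theta)$.

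For $q\ge1$ let $\kappa(q)$ be the supremum of the numbers $\kappa$ for which there is $C$ such that
\begin{equation}\label{kappa}
\int_{B(y,r)\cap\{\rho<s\}}h^q\dd x\le C\Big(\frac sr\Big)^{1+\kappa q}\int_{B(y,r)}h^q\dd x,
\qquad y\in\partial\OO,\ 0<s\le r\le1 .
\end{equation}
We shall see that $\min\{1,2/q\}\le\kappa(q)\le1$, and that $\kappa\equiv1$ on $C^1$-domains. Put
\[
I_p=\Big\{\theta:\ -\kappa(p)<\frac{\theta+1}p<1+\kappa(p')\Big\}.
\]

\begin{theorem}\label{T2}
Let $1<p<\infty$. The weight $\rho^\theta$ is admissible if and only if $\theta\in I_p$. For $\theta\in I_p$ the semigroup is exponentially stable on $L^p_\theta$, and:
\begin{enumerate}
\item[(i)] for $\gamma\ge0$, the bound $\|\rho^{-\gamma}S(t)\|_{L^p_\theta\to L^p_\theta}\le Ct^{-\gamma/2}$, $0<t<1$, holds if and only if $\theta-\gamma p\in I_p$;
\item[(ii)] the bound $\|\nabla S(t)\|_{L^p_\theta\to L^p_\theta}\le Ct^{-1/2}$, $0<t<1$, holds if and only if $\theta-p\in I_p$;
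\item[(iii)] the domain of the generator is $\mathcal W=\{u:\rho^{-2}u,\ \rho^{-1}\nabla u,\ \nabla^2u\in L^p_\theta\}$ if and only if $\theta-2p\in I_p$.
\end{enumerate}
\end{theorem}

In particular $I_2=(-3,3)$ on every bounded Lipschitz domain. For $p\ge2$ the whole range $0\le\theta<2p-1$ of \cite{GP} persists on every such domain. For $p<2$ it does not, see Section \ref{cones}.

We now introduce the noise. As in \cite{GP}, $W=\sum_je_jW_j$, where the $W_j$ are independent real Wiener processes and
\[
\sum_j\langle e_j,\gamma\rangle^2\le C\|\gamma\|^2,\qquad\gamma\in L^2(\partial\OO).
\]
\emph{White noise} is the case of an orthonormal basis $(e_j)$. Let $D\gamma$ be the harmonic extension of $\gamma$, and let $\Phi(t)=-AS(t)D$. The mild solution of \eqref{eq}, in the sense of \cite{DZ,GP}, is
\begin{equation}\label{mild}
X(t)=S(t)X_0+Z(t),\qquad Z(t)=\sum_j\int_0^t\Phi(t-s)e_j\dd W_j(s).
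\end{equation}
Put
\[
\sigma_\alpha(x)^2=\sum_j\int_0^1t^{-\alpha}(\Phi(t)e_j)(x)^2\dd t,\qquad\sigma=\sigma_0 .
\]
Thus $\sigma(x)^2$ is the variance of $Z(1,x)$. We call $L^p(w)$ a \emph{state space} if $S$ is a $C_0$-semigroup on it and $Z(1)\in L^p(w)$ almost surely. In that case \eqref{mild} defines a Markov family in $L^p(w)$.

\begin{theorem}\label{T3}
The following are equivalent.
\begin{enumerate}
\item[(a)] Some $L^p(w)$ with $1<p<\infty$ is a state space.
\item[(b)] $\int_\OO\sigma^qh^{2-q}\dd x<\infty$ for some $q>1$.
\item[(c)] For every $p\in(1,\infty)$ there is a state space $L^p(w)$ in which $X$ has continuous trajectories.
\end{enumerate}
Some $L^1(w)$ is a state space if and only if $\int_\OO\sigma h\dd x<\infty$. For white noise we have the following.
\begin{enumerate}
\item[(i)] If $d=2$ and $p>1$, then $L^p_\theta$ is a state space if and only if $\frac32<\frac{\theta+1}p<1+\kappa(p')$, and the trajectories are then continuous. For $p\ge2$ the condition reads $\frac{3p}2-1<\theta<2p-1$.
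\item[(ii)] If $d\ge3$, no space $L^p(w)$, $1\le p<\infty$, is a state space.
\end{enumerate}
\end{theorem}

In spite of (ii), function-valued Markov solutions always exist.

\begin{theorem}\label{T4}
Let $\theta>d$. There is a separable Hilbert space $E$, with continuous injections $L^2\hookrightarrow E\hookrightarrow L^2_\theta$ of which the first has dense range, such that:
\begin{enumerate}
\item[(i)] $S$ extends to an analytic, exponentially stable $C_0$-semigroup on $E$;
\item[(ii)] for every $W$, white noise included, \eqref{mild} defines a Markov family in $E$ with continuous trajectories and a unique invariant measure.
\end{enumerate}
The condition $\theta>d$ is optimal: for white noise, $Z(1)\notin L^2_d$ almost surely.
\end{theorem}

Nonlinear perturbations have a sharp growth threshold.

\begin{corollary}\label{NL}
Let $f\colon\R\to\R$ be Lipschitz with $|f(u)|\le C(1+|u|^q)$, where $0\le q<4/(d+1)$. Let $X_0\in L^2$, and let $\tau\in[0,3)$ satisfy $\tau>q(d+1)-1$. Then
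\begin{equation}\label{nl}
X(t)=S(t)X_0+\int_0^tS(t-s)f(X(s))\dd s+Z(t)
\end{equation}
has a unique solution with $X-Z\in C([0,\infty);L^2_\tau)$. If $4/(d+1)\le q\le1$, $f(u)=(1+u^2)^{q/2}$, $X_0=0$ and $W$ is white noise, then \eqref{nl} has no solution with an almost surely finite integral.
\end{corollary}

Theorems \ref{T1} and \ref{T2} are proved in Sections \ref{S3} and \ref{S4}. Section \ref{S5} estimates the kernel of $\Phi(t)$, and Sections \ref{S6} and \ref{S7} contain the stochastic results. Examples close the paper.

\section{Semigroup in weighted spaces}\label{S3}

\subsection{Preliminaries}
Fix $r<R$ and a maximal $r/4$-separated family $(x_i)$ in $\OO$. The balls $B_i=B(x_i,r/4)$ cover $\OO$. By doubling, the balls $B_i^*=B(x_i,r)$ have bounded overlap. Call $i,j$ neighbours if $\sd(x_i,x_j)<3r/4$. Then $B_i\subset B_j^*$, and each index has a bounded number of neighbours.

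Let $n(i,j)$ be the distance in the resulting graph. Cutting an almost minimal path into pieces shorter than $r/4$, we get
\begin{equation}\label{net}
\#\{j:n(i,j)\le n\}\le C^{n+1},\qquad\sd(B_i,B_j)\ge(n(i,j)-3)r/4 .
\end{equation}
The same chains give $V(x,r)\le C^{1+\sd(x,y)/r}V(y,r)$. So, after changing constants, $V(x,\sqrt t)$ may be replaced in $\Gamma_c$ by $V(y,\sqrt t)$ or by the geometric mean of the two. It also follows that, for $t<R^2$,
\begin{equation}\label{L2}
\int_\OO\Gamma_c(t,x,y)h(y)\dd y\le Ch(x),\qquad
\|G(t,x,\cdot)\|_{L^2}+\|G(t,\cdot,x)\|_{L^2}\le\frac{Ch(x)}{V(x,\sqrt t)^{1/2}} .
\end{equation}
By the lower bound in Assumption \ref{A}, for each $c$ there is $\Lambda\ge1$ with
\begin{equation}\label{dom}
\Gamma_c(t,x,y)\le CG(\Lambda t,x,y),\qquad\Lambda t<R^2 .
\end{equation}

\begin{lemma}\label{two}
Let $v,w$ be weights and $t=r^2<R^2$. For every ball $B$ of radius $r$,
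\begin{equation}\label{low}
U_v(B)U_w^*(B)\le C\mu(B)\|S(t)\|_{L^p(w)\to L^p(v)} .
\end{equation}
If $w$ is admissible, then, with constants independent of $t$ and $v$,
\[
\|S(t)\|_{L^p(w)\to L^p(v)}\asymp M:=\sup_x\frac{U_v(B(x,r))}{U_w(B(x,r))}.
\]
\end{lemma}

\begin{proof}
For $f\ge0$ we have $S(t)f\ge c\,h\,\mu(B)^{-1}\int_Bfh\dd y$ on $B$. Taking the supremum over the unit ball of $L^p(w)$ gives \eqref{low}. By H\"older's inequality $\mu(B)\le U_w(B)U_w^*(B)$, so the norm of $S(t)$ is at least $cM$.

For the upper bound, admissibility and doubling give
\[
U_w(B_j^*)U_w^*(B_j)\le[w]\mu(B_j^*)\le C\mu(B_j)\le CU_w(B_j)U_w^*(B_j).
\]
Hence $U_w(B_j^*)\le CU_w(B_i^*)$ for neighbours, and in general
\begin{equation}\label{chain}
U_w(B_i^*)\le C^{n(i,j)}U_w(B_j^*).
\end{equation}
Write $n=n(i,j)$. By the Gaussian bound, \eqref{net} and \eqref{chain},
\[
\|1_{B_i}S(t)1_{B_j}\|_{L^p(w)\to L^p(v)}
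\le C^{n+1}\e^{-cn^2}\,\frac{U_v(B_i^*)U_w^*(B_j^*)}{\mu(B_j^*)}
\le MC^{n+1}\e^{-cn^2}.
\]
By \eqref{net} this matrix has row and column sums at most $CM$. The Schur test and bounded overlap finish the proof.
\end{proof}

For an open set $Y\subset\OO$ let $A_Y,S_Y,G_Y$ be the Dirichlet operator, semigroup and kernel in $Y$. We extend $G_Y$ by zero, so that $0\le G_Y\le G$. Given $\vartheta>0$, the numerical range of $\omega-A_Y$ lies in $\Sigma_\vartheta$ for all large $\omega$, uniformly in $Y$. If $b=0$, any $\omega\ge0$ will do. Thus $S_Y$ is analytic of angle $\pi/2$ on $L^2(Y)$, and $\omega-A_Y$ has a bounded $H^\infty(\Sigma_\psi)$-calculus there for $\psi>\vartheta$, with uniform bounds.

\begin{lemma}\label{cx}
Let $\psi<\pi/2$. Uniformly in $Y$ and in $z\in\overline{\Sigma_\psi}\setminus\{0\}$,
\begin{align}
|G_Y(z,x,y)|&\le C\,\Gamma_c(|z|,x,y)\qquad\text{if }|z|<R^2,\label{cx1}\\
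|G_Y(z,x,y)|&\le C\e^{\omega_1|z|}G(\Lambda|z|,x,y),\label{cx2}
\end{align}
for some $\Lambda\ge1$ and $\omega_1\ge0$. If $R=\infty$, then $\omega_1=0$.
\end{lemma}

\begin{proof}
We use the classical interpolation argument, compare \cite{DR}. Choose a bounded domain $\mathcal U\subset\{\Re\zeta>3\varepsilon\}$, with $\varepsilon>0$, which contains $[1/2,1]$ and the arc $\{|\zeta|=1,\ |\arg\zeta|\le\psi\}$. Let $t=|z|<R^2$. The function
\[
G_Y(t\zeta,x,y)=\int_YG_Y(\varepsilon t,x,\cdot)\;S_Y(t\zeta-2\varepsilon t)\,G_Y(\varepsilon t,\cdot,y)
\]
is holomorphic in $\zeta\in\mathcal U$. By \eqref{L2} it is bounded by
\[
M_0=Ch(x)h(y)\big(V(x,\sqrt t)V(y,\sqrt t)\big)^{-1/2}.
\]
On $[1/2,1]$ it is bounded by $CM_0\e^{-c\sd(x,y)^2/t}$. The two-constants theorem gives the latter bound on the arc, with a smaller $c$. This is \eqref{cx1}.

By \eqref{dom} we obtain \eqref{cx2} when $\Lambda|z|<R^2$. If $R=1$ and $\Lambda|z|\ge1$, apply this to $z/n$ with $n=\lfloor\Lambda|z|\rfloor+1$ and use the semigroup property.
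\end{proof}

\subsection{Strong continuity and analyticity}
Clearly (c) implies (b). Also (b) implies (a), by \eqref{low} with $v=w$.

Assume (a). Lemma \ref{two} shows that $S(t)$ is bounded on $L^p(w)$, uniformly for $t<R^2$. The weight is locally integrable, so $C_c(\OO)$ is dense in $L^p(w)$. If $f\in C_c(\OO)$ has support $K$, then \eqref{L2} gives
\[
|S(t)f|\le Ch\,\e^{-c\,\sd(\cdot,K)^2},\qquad t<1 .
\]
The right side belongs to $L^p(w)$ by \eqref{net} and \eqref{chain}. Since $S(t)f\to f$ in $L^2$, dominated convergence gives $S(t)f\to f$ in $L^p(w)$. This proves (b).

By \eqref{cx2}, $S(z)$ is bounded on $L^p(w)$ for $z$ in bounded parts of $\Sigma_\psi$, and in all of $\Sigma_\psi$ if $R=\infty$. The function $z\mapsto\int gS(z)f\dd x$ is holomorphic for $f,g\in L^2$. The functions $g\in L^2$ which are bounded functionals on $L^p(w)$ form a norming set. Hence $S$ is holomorphic on $L^p(w)$, and (c) follows.

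\subsection{Functional calculus}
Taking $\varphi(z)=\e^{-tz}$ and using \eqref{low}, we see that (d) implies (a). For the converse we use the following result.

\medskip
\noindent\textbf{Martell's theorem} \cite[Theorem 7.3]{Ma}. \emph{Let $(Y,\sd,\mu)$ be a doubling metric measure space. Let $L$ be an injective sectorial operator of angle $\vartheta<\pi/2$ on $L^2(\mu)$, with a bounded $H^\infty(\Sigma_\psi)$-calculus for all $\psi>\vartheta$. Suppose that in each sector $\Sigma_{\psi'}$, $\psi'<\pi/2-\vartheta$, the kernel of $\e^{-zL}$ is bounded by $C\mu(B(x,|z|^{1/2}))^{-1}\e^{-c\sd(x,y)^2/|z|}$. Then the calculus is bounded on $L^p(v\dd\mu)$ for $1<p<\infty$ and $v\in A_p(\mu)$. The bound depends only on the constants in these hypotheses.}

\medskip
The map $f\mapsto f/h$ is an isometry of $L^2$ onto $L^2(\mu)$, and of $L^p(w)$ onto $L^p(v\dd\mu)$ with $v=wh^{p-2}$. It divides kernels by $h(x)h(y)$. If $R=\infty$, then $v\in A_p(\mu)$, and (d) follows at once from \eqref{cx1}.

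Let $R=1$. Now $\mu$ and $v$ are controlled only on small balls, so we localize. Take the net $(x_i)$ with $r=4/5$ and a measurable partition of $\OO$ into sets $Q_i\subset B_i$. Put $Y_i=B(x_i,2/5)$, $A_i=A_{Y_i}$ and $G_i=G_{Y_i}$. Let $\vartheta=\psi/4$ and let $\omega$ be large.

\emph{The local part.} If $x\in Y_i$ and $s\le4/5$, then $B(x,s)\cap Y_i$ contains a ball of radius $s/2$, centred on an almost minimal path from $x$ to $x_i$. So the spaces $Y_i$ are doubling and $v\in A_p(Y_i,\mu)$, uniformly in $i$.

The kernel of $\e^{-z(\omega-A_i)}$ has the required bound for $|z|<1$, by \eqref{cx1}. For $|z|\ge1$, use the factorization in the proof of Lemma \ref{cx} with a fixed small time at each end. Since $\e^{-z(\omega-A_i)}$ is a contraction on $L^2$ in $\Sigma_{\pi/2-\vartheta}$, this gives the bound $Ch(x)h(y)/\mu(Y_i)$, which is what is needed. Martell's theorem and bounded overlap yield
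\begin{equation}\label{loc}
\Big\|\sum_i\varphi(\omega-A_i)(1_{Q_i}f)\Big\|_{L^p(w)}\le C\|\varphi\|_\infty\|f\|_{L^p(w)} .
\end{equation}

\emph{The remainder.} Let $y\in Q_i$. If $x'\notin Y_i$, then $\sd(x',y)\ge1/5$. Assumption \ref{A} therefore gives, for a large $\Lambda$ and all small $t$,
\[
G(s,x',y)\le C\e^{-c/t}G(s+\Lambda t,x',y),\qquad0<s\le t .
\]
Let $\xi$ be the diffusion generated by $\mathcal A$ and killed on leaving $\OO$, and let $\tau$ be its exit time from $Y_i$. By the Dynkin--Hunt formula and the strong Markov property,
\[
0\le(G-G_i)(t,x,y)=\mathbb E_x\big[G(t-\tau,\xi_\tau,y);\tau<t\big]\le C\e^{-c/t}G(t+\Lambda t,x,y).
\]
The two-constants argument of Lemma \ref{cx} carries the factor $\e^{-c/t}$ over to small complex times. For the other times we use \eqref{cx2}. Thus, with new constants and $\psi'=\pi/2-\psi/3$,
\[
|(G-G_i)(z,x,y)|\le C\e^{\omega_1|z|-c/|z|}\,G(\Lambda|z|,x,y),\qquad|\arg z|\le\psi',\ y\in Q_i .
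\]

Suppose first that $\varphi$ decays like a power at $0$ and at $\infty$. Insert the Laplace formula for the resolvent into the Cauchy integral over $\partial\Sigma_{\psi/2}$. For $L=\omega-A$ and for $L=\omega-A_i$ this gives
\[
\varphi(L)=\int_{\partial\Sigma_{\psi'}}\eta(z)\e^{-zL}\dd z,\qquad|\eta(z)|\le C\|\varphi\|_\infty/|z|,
\]
with $\eta$ independent of $L$. So $\varphi(\omega-A)f$ differs from the sum in \eqref{loc} by at most
\[
C\|\varphi\|_\infty\int_0^\infty\e^{(\omega_1-\omega\cos\psi')t-c/t}\,S(\Lambda t)|f|\,\frac{\mathrm dt}t .
\]
For large $\omega$, (b) bounds the $L^p(w)$-norm of this function by $C\|\varphi\|_\infty\|f\|_{L^p(w)}$. General $\varphi$ follow from the convergence lemma in $L^2$ and Fatou's lemma. Theorem \ref{T1} is proved. \qed

\subsection{Related results}
The passage to the measure $h^2\dd x$ is Doob's transform. It underlies \cite{GS,LS}, and it was used for Hardy spaces in \cite{DP}. The idea of applying Martell's theorem after a change of measure appears in \cite[Section 5]{LV}, with the measure $x_1\dd x$. Local Muckenhoupt classes were introduced by Rychkov \cite{Ry}. On the half-line, \eqref{adm} is Andersen's condition \cite{An} for the Hilbert transform of odd functions.

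\section{Properties of the semigroup on weighted spaces}\label{S4}

Let $0<\lambda_1\le\lambda_2\le\dots$ be the eigenvalues of $-A$, with real orthonormal eigenfunctions $\phi_j$ and $\phi_1>0$. Fix $x_0\in\OO$ and a function $0\le\chi\in C_c^\infty(\OO)$ of integral one, radial about $x_0$ and supported in a small ball. From now on we take
\[
h=(-A)^{-1}\chi .
\]
This is allowed, because $h\asymp\phi_1$. Indeed, $\chi\le C\phi_1$ gives $h\le C\phi_1$, and $h\ge\int_{1/2}^1S(t)\chi\dd t\ge c\phi_1$. It follows that
\begin{equation}\label{large}
G(t,x,y)\asymp\e^{-\lambda_1t}h(x)h(y),\qquad t\ge1/2 .
\end{equation}

Near the boundary, $h$ is the Green function with pole $x_0$. Let $k$ be the density of the harmonic measure at $x_0$ with respect to the surface measure $\mathrm s$. Put $h_r(x)=\sup_{B(x,r)}h$ and $T(y,r)=\{y'\in\partial\OO:|y-y'|<r\}$. We use the following classical facts, valid for $x\in\overline\OO$, $y\in\partial\OO$ and bounded $r$; see \cite{Da1,Da2,Ke}.
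\begin{enumerate}
\item[(P1)] (Harnack and Carleson estimates.) We have $h_{2r}(x)\le Ch_r(x)$. The set $B(x,r)$ contains a Euclidean ball $B'(x,r)$ of radius $cr$ on which $\rho\ge cr$ and $h\ge ch_r(x)$. Also $h\asymp h(x)$ on $B(x,\rho(x)/2)$.
\item[(P2)] $\int_{T(y,r)}k\ds\asymp r^{d-2}h_r(y)$.
\item[(P3)] (Dahlberg.) There is $q_0>2$ such that
\[
\Big(r^{1-d}\int_{T(y,r)}k^{q}\ds\Big)^{1/q}\le Cr^{1-d}\int_{T(y,r)}k\ds,\qquad1\le q\le q_0 .
\]
On a $C^1$-domain every finite $q_0$ is allowed.
\end{enumerate}
In particular $\int_{B(x,r)}h^q\dd x\asymp r^dh_r(x)^q$. We also have $|B(y,r)\cap\{\rho<s\}|\le Csr^{d-1}$ for $s\le r$.

\begin{lemma}\label{layer}
For $1\le q\le q_0$, $y\in\partial\OO$ and $s\le r\le1$,
\[
\int_{B(y,r)\cap\{\rho<s\}}h^q\dd x\asymp(s/r)^{1+q}\,r^dh_r(y)^q .
\]
For all $q\ge1$ we have $\min\{1,q_0/q\}\le\kappa(q)\le1$. Moreover, $\int_\OO\rho^{-\tau}h\dd x<\infty$ if and only if $\tau<2$.
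\end{lemma}

\begin{proof}
Let $(y_i)$ be a maximal $s$-separated subset of $T(y,2r)$. The balls $B(y_i,2s)$ cover the region of integration. By (P1), (P2) and H\"older's inequality,
\[
\int_{B(y_i,2s)}h^q\dd x\le Cs^d\Big(s^{2-d}\int_{T(y_i,s)}k\ds\Big)^q\le Cs^{1+q}\int_{T(y_i,s)}k^q\ds .
\]
Summing and using (P3) and (P2) gives the upper bound.

For the lower bound, take $(y_i)$ maximal $s$-separated in $T(y,r/2)$. The disjoint balls $B(y_i,s/2)$ lie in the region, and $\int_{B(y_i,s/2)}h\dd x\ge cs^2\int_{T(y_i,s)}k\ds$. This gives the lower bound for $q=1$. H\"older's inequality gives it for every $q\ge1$, so $\kappa(q)\le1$.

For $q>q_0$, the bound $h^q\le h_r(y)^{q-q_0}h^{q_0}$ gives $\kappa(q)\ge q_0/q$. The last assertion follows from $\int_{\{\rho<s\}}h\dd x\asymp s^2$.
\end{proof}

\begin{lemma}\label{star}
Let $q\ge1$ and $\tau\in\R$. The estimate
\begin{equation}\label{st}
\int_{B(y,r)}h^q\rho^\tau\dd x\le Cr^{d+\tau}h_r(y)^q,\qquad y\in\partial\OO,\ r\le1,
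\end{equation}
holds if and only if $\tau+1>-q\kappa(q)$. The reverse estimate always holds.
\end{lemma}

\begin{proof}
The reverse estimate follows from (P1). If $\tau+1>-q\kappa(q)$, we get \eqref{st} by summing \eqref{kappa} over $s=2^{-n}r$.

Conversely, assume \eqref{st}. By a covering argument it holds for all bounded $r$. Since $\kappa(q)>0$, we may suppose that $\tau<0$. Let $\mathrm d\nu=h^q\rho^\tau\dd x$ and
\[
\Omega_s=\{x\in\OO:\operatorname{dist}(x,T(y,2r))<s\},\qquad s\le r .
\]
Let $(y_i)$ be maximal $s$-separated in $T(y,2r)$. The balls $B'(y_i,s/2)$ are disjoint and lie in $\Omega_s\setminus\Omega_{cs}$. By \eqref{st} and (P1),
\[
\nu(\Omega_s)\le\sum_i\nu(B(y_i,2s))\le C\sum_i\nu(B'(y_i,s/2))\le C\nu(\Omega_s\setminus\Omega_{cs}).
\]
Thus $\nu(\Omega_{cs})\le(1-1/C)\nu(\Omega_s)$. Iterating, $\nu(\Omega_s)\le C(s/r)^\varepsilon\nu(\Omega_r)$ for some $\varepsilon>0$. Therefore
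\[
\int_{B(y,r)\cap\{\rho<s\}}h^q\dd x\le s^{-\tau}\nu(\Omega_s)\le C(s/r)^{\varepsilon-\tau}r^dh_r(y)^q ,
\]
which means that $1+q\kappa(q)\ge\varepsilon-\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
If $\rho(x)\ge2r$, then $h$ and $\rho$ are comparable to constants on $B(x,r)$, and \eqref{adm} holds for this ball. Any other ball lies in a ball $B(y,3r)$, $y\in\partial\OO$, of comparable measure.

For $B=B(y,r)$ and $w=\rho^\theta$, the reverse of \eqref{st} gives
\[
U_w(B)\ge c\,r^{(d+\theta)/p}h_r(y),\qquad U^*_w(B)\ge c\,r^{d/p'-\theta/p}h_r(y).
\]
The product of the right sides is comparable to $\mu(B)$. So $w$ is admissible if and only if \eqref{st} holds both for $(q,\tau)=(p,\theta)$ and for $(q,\tau)=(p',-\theta p'/p)$. By Lemma \ref{star} this means that $\theta\in I_p$. Exponential stability follows from \eqref{large}, since $U_w(\OO)$ and $U_w^*(\OO)$ are finite.

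(i) Apply Lemma \ref{two} with $v=\rho^{\theta-\gamma p}$. The bound in question is equivalent to $U_v(B)\le Cr^{-\gamma}U_w(B)$ for balls of radius $r<1$. This is automatic when $\rho(x)\ge2r$. For balls centred on the boundary it is \eqref{st} with $(q,\tau)=(p,\theta-\gamma p)$. Apply Lemma \ref{star}.

(ii) Use the interior gradient estimate for $G(\cdot,\cdot,y)$ on a parabolic cylinder of radius $\frac12\min\{\rho(x),\sqrt t\}$. With (P1) and \eqref{dom} it gives, for small $t$,
\[
|\nabla S(t)f|\le C(t^{-1/2}+\rho^{-1})\,S(\Lambda t)|f| .
\]
So sufficiency follows from (i) and the semigroup property.

For necessity, note that $\theta-p\in I_p$ automatically if $\theta\ge p-1$. If $\theta<p-1$, Hardy's inequality $\|u/\rho\|_{L^p_\theta}\le C\|\nabla u\|_{L^p_\theta}$ holds for compactly supported Lipschitz functions \cite[Section 8]{Ku}. For $f\in C_c(\OO)$ it applies to $u=(|S(t)f|-\varepsilon)^+$. Let $\varepsilon\to0$ and use (i) with $\gamma=1$.

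(iii) If the domain is $\mathcal W$, the closed graph theorem and analyticity give
\[
\|\rho^{-2}S(t)f\|_{L^p_\theta}\le C\|AS(t)f\|_{L^p_\theta}\le Ct^{-1}\|f\|_{L^p_\theta}.
\]
By (i), $\theta-2p\in I_p$.

Conversely, let $\theta-2p\in I_p$, and choose $\gamma>2$ with $\theta-\gamma p\in I_p$. Put
\begin{equation}\label{chi}
\chi_0=1_{\{\rho>1/2\}},\qquad\chi_n=1_{\{2^{-n-1}<\rho\le2^{-n}\}},\quad n\ge1 .
\end{equation}
By (i) and exponential stability, for all $t>0$,
\[
\|\chi_n\rho^{-2}S(t)\|_{L^p_\theta\to L^p_\theta}\le C\min\{4^n,\ 2^{-n(\gamma-2)}t^{-\gamma/2}\}.
\]
Integrating in $t$, we see that the operators $\chi_n\rho^{-2}A^{-1}$ are uniformly bounded on $L^p_\theta$. As $I_p$ is open, the same is true on $L^p_{\theta\pm\varepsilon p}$ for a small $\varepsilon>0$. Comparing the weights on the layers, we find
\[
\|\chi_n\rho^{-2}A^{-1}\chi_m\|_{L^p_\theta\to L^p_\theta}\le C2^{-\varepsilon|n-m|}.
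\]
By the Schur test, $\rho^{-2}A^{-1}$ is bounded on $L^p_\theta$. Interior $W^{2,p}$ estimates on Whitney cubes now show that the domain is contained in $\mathcal W$. The opposite inclusion holds because the generator is closed and $C_c^\infty(\OO)$ is dense in $\mathcal W$, by cut-off and mollification.
\end{proof}

\section{Dirichlet map}\label{S5}

The map $D\colon L^2(\partial\OO)\to L^2$ is bounded \cite{Da2}. For $u\in D(A)$ put $Nu=-D^*Au$. This is a weak inner normal derivative. By the mean value property, $Nh=D^*\chi=k$. For $\Re z>0$ we have
\[
\Phi(z)\gamma(x)=\int_{\partial\OO}P(z,x,y)\gamma(y)\ds(y),\qquad P(z,x,\cdot):=NG(z,x,\cdot).
\]
On a Lipschitz domain $\nabla G$ may be unbounded near the boundary. The next lemma takes the place of the pointwise gradient bound assumed in \cite{GP}.

\begin{lemma}\label{comp}
Let $u\in D(A)$ and let $g\in C(\overline\OO)$ be real. If $u$ is real and $u\le gh$, then $Nu\le gk$ almost everywhere. If $u$ is complex and $|u|\le gh$, then $|Nu|\le gk$ almost everywhere.
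\end{lemma}

\begin{proof}
Let $0\le\gamma\in C(\partial\OO)$. Let $\xi$ be the Brownian motion generated by $\Delta$, and let $\tau$ be its exit time from $\OO$. Then
\[
v_t(x):=t^{-1}(D\gamma-S(t)D\gamma)(x)=t^{-1}\mathbb E_x[\gamma(\xi_\tau);\tau\le t]\ge0 .
\]
By symmetry of $S(t)$, as $t\to0$,
\[
\int_\OO uv_t\dd x\to\int_{\partial\OO}\gamma Nu\ds,\qquad\int_\OO hv_t\dd x\to\int_{\partial\OO}\gamma k\ds .
\]
Outside any neighbourhood $\mathcal U$ of $\operatorname{supp}\gamma$ we have $v_t\le Ct^{-1}\e^{-c/t}$. Hence
\[
\int\gamma Nu\ds\le\Big(\sup_{\mathcal U}g\Big)\int\gamma k\ds .
\]
A fine partition of unity on $\partial\OO$ now gives the first claim. For the second, apply the first to $\Re(\e^{\mathrm i\phi}u)$ with $\phi$ rational.
\end{proof}

\begin{lemma}\label{P}
For $|\arg z|\le\pi/3$ and $t=|z|<1$,
\begin{equation}\label{Pb}
\|P(z,x,\cdot)\|^2_{L^2(\partial\OO)}\le Ct^{-(d+3)/2}\e^{-c\rho(x)^2/t}.
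\end{equation}
Consequently $\sigma_\alpha\le C\rho^{-(d+1)/2-\alpha}$ for $\alpha\ge0$ and every $W$. For white noise, the variance of $Z(t,x)$ is comparable to $\rho(x)^{-d-1}$, uniformly in $t\ge1/4$.
\end{lemma}

\begin{proof}
Let $r=\sqrt t$. By Lemma \ref{comp}, \eqref{cx1} and Assumption \ref{A},
\[
|P(z,x,y)|\le\frac{Ch(x)k(y)}{r^dh_r(x)^2}\,\e^{-c|x-y|^2/t},\qquad
P(t,x,y)\ge\frac{c\,h(x)k(y)}{r^dh_r(x)^2}\,\e^{-C|x-y|^2/t}.
\]
By (P1)--(P3), the integral of $k^2$ over $\{y\in\partial\OO:|x-y|<2^nr\}$ is at most $C^{n+1}r^{d-3}h_r(x)^2$. Sum over annuli, and use $|x-y|\ge\rho(x)$ and $h(x)\le h_r(x)$. This gives \eqref{Pb}.

If $\rho(x)^2\le t\le2\rho(x)^2$, then $h(x)\asymp h_r(x)$. Let $y$ be a boundary point nearest to $x$. By (P2) and the Cauchy--Schwarz inequality, $\int_{T(y,r)}k^2\ds\ge cr^{d-3}h_r(x)^2$. So $\|P(t,x,\cdot)\|^2\ge ct^{-(d+3)/2}$ for these $t$.

Finally, $\sum_j(\Phi(t)e_j)(x)^2\le C\|P(t,x,\cdot)\|^2$, with equality and $C=1$ for white noise. Integrate in $t$. Times $t\ge1$ contribute a bounded amount, by \eqref{large} and Lemma \ref{comp}. Where $\rho$ is bounded below, the lower bound on $P$ gives a positive lower bound for the variance.
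\end{proof}

\section{Stochastic integration in $L^p$-spaces}\label{S6}

We recall the criterion of \cite[Section 7]{GP}, whose proof does not depend on the weight. Since $Z(1,x)$ is Gaussian,
\[
\mathbb E\|Z(1)\|^p_{L^p(w)}=c_p\int_\OO\sigma^pw\dd x .
\]
By Fernique's theorem and the Gaussian zero--one law, $Z(1)\in L^p(w)$ with probability one if $\sigma\in L^p(w)$, and with probability zero otherwise.

Suppose that $\sigma\in L^p(w)$ and that $S$ is a $C_0$-semigroup on $L^p(w)$. The process $Z(t+s)-S(t)Z(s)$, $t\ge0$, has the law of $Z$ and is independent of the past up to time $s$. This gives the Markov property. If $\sigma_\alpha\in L^p(w)$ for some $\alpha>0$, the factorization method \cite[Chapter 5]{DZ2} gives continuous trajectories.

Together with Theorem \ref{T1}, this shows that
\begin{equation}\label{crit}
L^p(w)\text{ is a state space}\iff w\text{ is admissible and }\sigma\in L^p(w).
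\end{equation}

\begin{proof}[Proof of Theorem \ref{T3}]
The domain is bounded, so $\mu$ is finite and doubling, and $w$ is admissible exactly when $v=wh^{p-2}\in A_p(\mu)$. We use the standard properties of these classes \cite[Chapter I]{ST}.

(a)$\Rightarrow$(b). We have $v\in A_{p/q}(\mu)$ for some $q\in(1,p)$, so $v^{-q/(p-q)}\in L^1(\mu)$. By H\"older's inequality, $L^p(v\dd\mu)\subset L^q(\mu)$. Since $\sigma/h\in L^p(v\dd\mu)$, we get (b).

(b)$\Rightarrow$(c). Lemma \ref{P} shows that $\sigma_1/h\in L^\varepsilon(\mu)$ for a small $\varepsilon>0$. By H\"older's inequality in $t$ we have $\sigma_\alpha\le\sigma^{1-\alpha}\sigma_1^\alpha$. So for small $\alpha>0$ the function $g=1+\sigma_\alpha/h$ belongs to $L^{q_1}(\mu)$, where
\[
\frac1{q_1}=\frac{1-\alpha}q+\frac\alpha\varepsilon<1 .
\]
We now use Rubio de Francia's iteration, in the manner of \cite{KMM}. Let $\mathcal M$ be the maximal operator of $\mu$, and put
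\[
u=\sum_{n\ge0}\frac{\mathcal M^ng}{(2\|\mathcal M\|_{L^{q_1}(\mu)})^n}.
\]
Then $g\le u\in L^{q_1}(\mu)$ and $u\in A_1(\mu)$. Hence $u^{1-p}\in A_p(\mu)$, and $w=h^{2-p}u^{1-p}$ is admissible. Moreover
\[
\int\sigma_\alpha^pw\dd x\le\int g^pu^{1-p}\dd\mu\le\int u\dd\mu<\infty .
\]
This proves (c), and (c) trivially implies (a).

If $w$ is admissible for some $p\ge1$, then $U_w^*(\OO)<\infty$, so $L^p(w)\subset L^1(h)$. On the other hand, $w=h$ is admissible for $p=1$. This proves the statement about $L^1$.

For white noise, $\sigma\asymp\rho^{-(d+1)/2}$. By Lemma \ref{layer}, $\sigma\notin L^1(h)$ when $d\ge3$, which gives (ii). For $d=2$ we have $\sigma\in L^p_\theta$ exactly when $\theta>3p/2-1$. In that case $\sigma_\alpha\in L^p_\theta$ for small $\alpha$, by Lemma \ref{P}. So (i) follows from \eqref{crit} and Theorem \ref{T2}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{NL}]
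By Lemma \ref{P},
\[
\sup_s\mathbb E\|f(Z(s))\|^2_{L^2_\tau}\le C\int_\OO(1+\rho^{-q(d+1)})\rho^\tau\dd x<\infty .
\]
Since $\tau\in I_2$, $S$ is a $C_0$-semigroup on $L^2_\tau$. The map $v\mapsto f(Z(s)+v)$ is Lipschitz on this space, uniformly in $s$. So the equation for $v=X-Z$ has a unique solution, path by path, by the contraction principle.

In the second case any solution satisfies $X\ge Z$, and so $f(X)\ge(Z^+)^q$. Put
\[
Y_n=\int_{1/4}^{1/2}\int_{\{\rho>1/n\}}(Z(s,x)^+)^q\,h(x)\dd x\dd s .
\]
By Lemmas \ref{P} and \ref{layer}, $\mathbb EY_n\to\infty$. By Minkowski's inequality and Gaussianity, $(\mathbb EY_n^2)^{1/2}\le C\,\mathbb EY_n$. The Paley--Zygmund inequality shows that $\sup_nY_n=\infty$ with positive probability. By \eqref{large}, the integral in \eqref{nl} at $t=1$ is at least $c\,h\sup_nY_n$.
\end{proof}

\section{A state space in arbitrary dimension}\label{S7}

For white noise and $d\ge3$, the function $Z(1)h$ is not integrable. Its integrals over the layers \eqref{chi} are nevertheless small, because of cancellation. We build this cancellation into the norm.

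\begin{proof}[Proof of Theorem \ref{T4}]
\emph{Step 1: an auxiliary space.} By doubling there is $M\ge1$ with $V(x,\sqrt t)\ge ct^M$ for $t<1$. Apply \eqref{L2} to $\phi_j=\e^{\lambda_jt}S(t)\phi_j$ with $t=\lambda_1/(2\lambda_j)$. This gives
\begin{equation}\label{ef}
|\phi_j|\le C\lambda_j^{M/2}h .
\end{equation}
By Weyl's law we can choose an integer $m$ with $\sum_j\lambda_j^{M-m}<\infty$. Let $H$ be the completion of $L^2$ in the norm
\[
\|f\|_H^2=\sum_j\lambda_j^{-m}|\langle f,\phi_j\rangle|^2 .
\]
For $\Re z>0$, $S(z)$ is a contraction on $H$ and maps $H$ into $L^2$. Let $F$ be the Hilbert space of functions with
\[
\|f\|_F^2=\|f\|_{L^2_\theta}^2+\sum_{n\ge0}(1+n^2)\|\chi_nf\|_H^2<\infty .
\]
By \eqref{ef},
\[
\|\chi_nf\|_H\le C\|\chi_nf\|_{L^1}\le C2^{-n/2}\|f\|_{L^2},
\]
so $L^2\hookrightarrow F$.

The map $f\mapsto\sum_n\chi_nf$ is bounded from $F$ to $H$, and it is the identity on $L^2$. It is injective. Indeed, every $g\in C_c^\infty(\OO)$ lies in $D(A^m)$, and the pairing of $\sum_n\chi_nf$ with $g$ equals $\int fg\dd x$. Thus $L^2\hookrightarrow F\hookrightarrow H$.

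\emph{Step 2: the noise in $F$.} Let $\eta=\min\{1,\theta-d\}/2$. Write $\|\cdot\|_{\HS(F)}$ for the Hilbert--Schmidt norm of operators from $L^2(\partial\OO)$ to $F$. We claim that
\begin{equation}\label{HS}
\|\Phi(z)\|_{\HS(F)}^2\le C|z|^{-1+\eta}\e^{-c|z|},\qquad|\arg z|\le\pi/3 .
\end{equation}
For $|z|\ge1$ this holds because $D$ is bounded and the Hilbert--Schmidt norm of $AS(z)$ on $L^2$ is at most $C\e^{-c|z|}$.

Let $t=|z|<1$. By \eqref{Pb},
\[
\|\Phi(z)\|^2_{\HS(L^2_\theta)}\le Ct^{-(d+3)/2}\int_\OO\rho^\theta\e^{-c\rho^2/t}\dd x\le Ct^{-1+(\theta-d)/2}.
\]
For the other terms of the norm, transposition gives
\[
\|\chi_n\Phi(z)\|^2_{\HS(H)}=\sum_j\lambda_j^{-m}\|NS(z)(\chi_n\phi_j)\|^2_{L^2(\partial\OO)} .
\]
The $n$th layer has $\mu$-measure at most $C2^{-n}$. So \eqref{cx1}, \eqref{L2} and \eqref{ef} give
\[
|S(z)(\chi_n\phi_j)|\le C\lambda_j^{M/2}\min\{1,t^{-M}2^{-n}\}\,h\le C\lambda_j^{M/2}t^{-1/4}2^{-n/(4M)}\,h .
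\]
By Lemma \ref{comp}, the same bound holds for $NS(z)(\chi_n\phi_j)$, with $k\in L^2(\partial\OO)$ in place of $h$. Hence
\[
\sum_n(1+n^2)\|\chi_n\Phi(z)\|^2_{\HS(H)}\le Ct^{-1/2},
\]
and \eqref{HS} follows.

\emph{Step 3: an invariant space.} The semigroup need not preserve $F$, so we pass to a subspace. Let $\Sigma=\Sigma_{\pi/4}$ and $\nu=2-\eta/2$. Let $E_0$ consist of the $f\in H$ with
\[
\|f\|_0^2=\|f\|_H^2+\int_\Sigma|z|^\nu\,\|A^2S(z)f\|_F^2\dd\mathsf m(z)<\infty ,
\]
where $\mathsf m$ is the area measure. By Fatou's lemma $E_0$ is complete, so it is a Hilbert space. For $z,\zeta\in\Sigma$ we have $z+\zeta\in\Sigma$ and $|z|\le|z+\zeta|$. So $S(\zeta)$ is a contraction on $E_0$.

The function $z\mapsto A^2S(z)f$ is holomorphic with values in $F$. The sub-mean value inequality on the disc $|z-t|<t/2$ gives
\[
\|A^2S(t)f\|_F\le Ct^{-1-\nu/2}\|f\|_0 .
\]
Since $\nu<2$, the right side of Taylor's formula
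\[
S(\varepsilon)f=S(1)f-(1-\varepsilon)AS(1)f+\int_\varepsilon^1(t-\varepsilon)A^2S(t)f\dd t
\]
converges in $F$ as $\varepsilon\to0$, to an element of norm at most $C\|f\|_0$. The left side converges to $f$ in $H$. Thus $E_0\hookrightarrow F$.

Give $E_0+L^2\subset F$ the Hilbert norm $\inf\{(\|f_0\|_0^2+\|f_1\|_{L^2}^2)^{1/2}:f=f_0+f_1\}$. Let $E$ be the closure of $L^2$ in this space. Then $E$ is separable and $L^2\hookrightarrow E\hookrightarrow F\hookrightarrow L^2_\theta$.

The operators $S(z)$, $z\in\Sigma$, are contractions on $E$. They are holomorphic and strongly continuous on the dense subspace $L^2$, and hence on $E$. For $t\ge1$,
\[
\|S(t)f\|_E\le\|S(t)f\|_{L^2}\le C\e^{-\lambda_1t}\|f\|_H\le C\e^{-\lambda_1t}\|f\|_E .
\]
This proves (i).

\emph{Step 4: the noise in $E$.} We have $A^2S(z)\Phi(t)=\Phi''(z+t)$. By \eqref{HS} and Cauchy's estimate, $\|\Phi''(z)\|^2_{\HS(F)}\le C|z|^{-5+\eta}$ in $\Sigma$. The operator $\Phi(t)$ takes values in $L^2$, so for $t\le1$
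\[
\|\Phi(t)\|^2_{\HS(E)}\le\|\Phi(t)\|^2_{\HS(E_0)}
\le Ct^{-1+\eta}+C\int_\Sigma|z+t|^{\nu-5+\eta}\dd\mathsf m(z)\le Ct^{-1+\eta/2}.
\]
For $t\ge1$ this norm decays exponentially. Therefore, for every $W$,
\[
\int_0^\infty t^{-\alpha}\sum_j\|\Phi(t)e_j\|_E^2\dd t<\infty,\qquad0\le\alpha<\eta/2 .
\]
Since $\Phi(t+s)=S(t)\Phi(s)$, the stochastic convolution $Z$ is well defined in $E$, and \eqref{mild} is Markov. It is continuous by factorization \cite[Chapter 5]{DZ2}.

By exponential stability, for every $X_0\in E$ the law of $X(t)$ converges to the law of $\sum_j\int_0^\infty\Phi(t)e_j\dd W_j(t)$. This law is therefore the unique invariant measure, and (ii) is proved. Finally, for white noise $\sigma^2\rho^d\asymp\rho^{-1}$ is not integrable, which gives the optimality of $\theta>d$.
\end{proof}

\section{Examples}

\subsection{Domains of class $C^{1,\alpha}$}
Consider case (3) of Remark \ref{cases} and $w=\rho^\theta(1+|x|^2)^{-\delta}$, $\delta\in\R$. The second factor is comparable to a constant on unit balls. For $p>1$, condition \eqref{adm} therefore reduces to the integrability of $s^{p+\theta}$ and $s^{p'(1-\theta/p)}$ at $s=0$. For $p=1$ the second requirement is that $s^{1-\theta}$ be bounded near $0$. So $w$ is admissible exactly when
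\[
-p-1<\theta<2p-1\quad(p>1),\qquad-2<\theta\le1\quad(p=1).
\]
Directly from \eqref{adm}, both $[w_1+w_2]$ and $[\min\{w_1,w_2\}]$ are at most $[w_1]+[w_2]$. In particular the weights $w_{\theta,\delta}$ of \cite{GP} are admissible. On these spaces the semigroup is thus analytic and, for $p>1$, has a bounded $H^\infty$-calculus.

\subsection{The half-space}
Let $\OO=\{x_1>0\}$, $\mathcal A=\Delta$, $R=\infty$ and $1<p<\infty$. By Theorem \ref{T1}, $S$ is a bounded analytic semigroup on $L^p(w)$ if and only if
\[
\sup_B\Big(\int_Bx_1^2\dd x\Big)^{-1}\Big(\int_Bx_1^pw\dd x\Big)^{1/p}\Big(\int_Bx_1^{p'}w^{1-p'}\dd x\Big)^{1/p'}<\infty .
\]
In that case $-A$ has a bounded $H^\infty$-calculus of angle zero. Conversely, sectoriality of any angle forces this condition. Indeed, the kernel of $t^{-1}(t^{-1}-A)^{-1}$ obeys the lower bound which was used to prove \eqref{low}. This solves the first two of the three problems posed in \cite[Section 5]{LV}.

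If $v\in A_p(\R^d)$ and $|\gamma|\le p$, then $x_1^\gamma v$ satisfies the condition. To see this, bound the powers of $x_1$ in the last two integrals by their suprema on $B$. Hence all weights $v_0+x_1v_1$ with $v_0,v_1\in A_p$ are admissible, as conjectured in \cite{LV}.

\subsection{Cones}\label{cones}
Let $m\in\{2,3\}$ with $m\le d$. Let $\mathcal C=\{r\xi:0<r<1,\ \xi\in\Omega\}$, where $\Omega$ is a cap in $\mathbb S^{m-1}$, and let $\OO=\mathcal C\times(0,1)^{d-m}$. By separation of variables, $\phi_1$ vanishes like $r^\alpha$ at the vertex, where $\alpha>0$ and $\alpha(\alpha+m-2)$ is the first Dirichlet eigenvalue of $\Omega$.

Test \eqref{kappa} on a fixed ball centred at $(0,\frac12,\dots,\frac12)$. The part $\{r<s\}$ contributes at least $cs^{\alpha q+m}$ to the left side. Hence
\[
\kappa(q)\le\alpha+\frac{m-1}q .
\]
As $\Omega$ exhausts the sphere, $\alpha\to1/2$ if $m=2$, and $\alpha\to0$ if $m=3$.

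Taking $m=3$, we see that the bound $\kappa(q)\ge\min\{1,2/q\}$ is optimal for $d\ge3$. So for $d\ge3$ the largest open interval of exponents which is admissible on all bounded Lipschitz domains is
\[
-1-\min\{p,2\}<\theta<\min\{2p-1,\ 3p-3\}.
\]

Taking $m=2$, we see that for each $q>2$ and $d\ge2$ some Lipschitz domain has $\kappa(q)<1$. This settles, for the base space $L^p$, whether the theorem of \cite{LLRV} for $p-1<\theta<2p-1$ extends to all Lipschitz domains. In that range Hardy's inequality identifies their operator domain with $\mathcal W$.
\begin{itemize}
\item For $p=2$ it does: the calculus and the domain $\mathcal W$ are available for all $1<\theta<3$.
\item For $p<2$ it does not: the semigroup can fail to exist for $\theta$ near $2p-1$.
\item For $p>2$ the calculus persists, but the domain can differ from $\mathcal W$ for $\theta$ near $p-1$.
\end{itemize}
The elliptic estimate contained in Theorem \ref{T2}(iii) is a close relative of the results of Jerison and Kenig \cite{JK}, where ranges of the same shape appear.

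\end{document}
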